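\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\vv}{\mathfrak v}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Semi log canonical fourfolds]{Semi-ampleness for semi log canonical fourfolds in positive characteristic}
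\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)$ be a projective semi log canonical pair of dimension at most four over an algebraically closed field of characteristic $p>5$. We prove that $K_X+B$ is semi-ample as soon as it is nef and abundant on every component. In particular, the abundance conjecture holds for semi log canonical fourfolds whose components have log Kodaira dimension at least two. Neither resolution of singularities nor the minimal model program is assumed in dimension four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central problem of the minimal model program (MMP) asks whether a nef log canonical divisor defines a morphism.

\medskip
\noindent\textbf{Abundance conjecture.} The log canonical divisor of a projective semi log canonical pair is semi-ample whenever it is nef.

\medskip
Qin \cite{Qin} proved this for threefolds in characteristic $p>42$, building on the log canonical case due to Bernasconi, Witaszek and Xu \cite{BWX}. We go one dimension higher. Recall that a nef divisor is \emph{abundant} if its Iitaka dimension $\kappa$ equals its numerical dimension $\nu$.

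\begin{thm}\label{main}
Let $(X,B)$ be a projective semi log canonical pair of dimension at most $4$ over an algebraically closed field of characteristic $p>5$. If $K_X+B$ is nef and abundant on every irreducible component of $X$, then it is semi-ample.
\end{thm}

\begin{cor}\label{maincor}
Let $(X,B)$ be as in Theorem \ref{main}, and assume only that $K_X+B$ is nef. Then $K_X+B$ is semi-ample in each of the following cases:
\begin{enumerate}
\item $\dim X\le 3$;
\item $\dim X=4$ and $\kappa(K_X+B)\ge2$ on the normalization of every component.
\end{enumerate}
In particular, abundance holds for semi log canonical fourfolds of log general type.
\end{cor}

The hypothesis of Theorem \ref{main} is necessary. What remains of the conjecture in dimension four, for $p>5$, is the equality $\kappa=\nu$ for normal pairs with $\kappa\le1$. We do not prove this equality.

In characteristic zero, the passage from abundance to semi-ampleness goes back to Kawamata \cite{Kaw}. The non-normal case is due to Fujino \cite{Fuj}, Fujino--Gongyo \cite{FG} and Hacon--Xu \cite{HX}. These proofs use vanishing theorems and dlt models, and neither is available for general fourfolds in characteristic $p$. The closest results there are the relative and semistable MMP of Hacon--Witaszek \cite{HW} and Waldron's cone theorem \cite{Wal26}, which rely on the existence of log resolutions.

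Our induction passes through pairs that are not log canonical, and it proves the following statement about them.

\begin{thm}\label{normal}
Let $(V,\Delta)$ be a projective pair of dimension at most $4$ over an algebraically closed field of characteristic $p>5$, where $V$ is normal and $\Delta\ge0$. Suppose that $K_V+\Delta$ is nef, semi-ample on the non-lc locus $\Nlc(V,\Delta)$, and abundant on $V$ and on every lc center not contained in $\Nlc(V,\Delta)$. Then $K_V+\Delta$ is semi-ample.
\end{thm}

\noindent\textbf{Outline of the proof of Theorem \ref{main}.}
An lc place of a fourfold is a threefold, even if we cannot extract it. In Section 3 we show that it has a crepant model with effective boundary, and that inversion of adjunction holds for it. The proof uses the determinant of the Frobenius pushforward, a kind of Wronskian, together with valuations modeled on the peak points of Bishop and de Leeuw \cite{BdL}.

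In Sections 4 and 5 we glue sections on these threefolds by Koll\'ar's theory of sources \cite{Kol13}, in the manner of \cite{HX} and \cite{Pos}. Away from finitely many closed points the three-dimensional theory applies, an observation also used in \cite{Wal26}. There the sources are compared by the linking theorem of Filipazzi--Waldron \cite{FW}. At the remaining points we cannot link the sources. We show instead that their residues have nearly the same weight, in the spirit of \cite{MN} and \cite{Tem}, at every place of the ground field. This suffices for the finiteness of the gluing.

In Section 6 we enlarge the boundary until the non-lc locus contains a suitable pluricanonical divisor, and we conclude by Keel's theorem \cite{Kee}.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>5$. The data in our theorems are defined over a countable subfield, so \emph{we assume that $k$ is countable}.

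\subsection{Pairs and singularities}
\begin{itemize}
\item Varieties are integral and quasi-projective. A \emph{contraction} is a projective morphism $\pi$ of normal varieties with $\pi_*\Oo=\Oo$.
\item A \emph{pair} $(V,\Delta)$ has $V$ normal, $\Delta\ge0$ a $\Qq$-divisor, and $K_V+\Delta$ $\Qq$-Cartier. Coefficients may exceed $1$.
\item We write $a(E)$ for the log discrepancy of a divisor $E$ over $V$. We call $E$ an \emph{lc place}, and its center an \emph{lc center}, if $a(E)=0$. The sets $\Nlc$ and $\Nklt$ are the unions of the centers of all divisors with $a(E)<0$ and $a(E)\le0$ respectively. The pair is lc if $\Nlc=\emptyset$.
\item A semi log canonical pair is reduced, equidimensional, $S_2$ and nodal in codimension one, its log canonical divisor is $\Qq$-Cartier, and its normalization, with the conductor added, is lc.
\item Abundance is tested on the normalization. It is invariant under surjective pullback.
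\end{itemize}

\subsection{Known results}
\begin{thm}\label{known}
The following hold in dimension at most $3$.
\begin{enumerate}
\item Over a local ring of a variety, log resolutions exist and lc pairs have dlt models \cite{CP}, \cite[Corollary 9.21]{BMP}.
\item Over $k$, an lc pair has a terminating MMP over any base \cite{HNT}.
\item A nef log canonical divisor of a projective lc pair over $k$ is semi-ample. The same holds for surfaces over any field \cite{Tan20}.
\item If $(V,\Delta)$ is projective and lc and $A$ is semi-ample, then $(V,\Delta+A')$ is lc for some $0\le A'\sim_\Qq A$ \cite{Tan17}.
\item Let $V\to Z$ be a contraction with $-(K_V+\Delta)$ nef over $Z$. If $\Nklt(V,\Delta)$ meets a fiber in a disconnected set, then $(V,\Delta)$ is lc near that fiber \cite[Theorem 1.2]{FW}.
\item Let $(Y,\Delta)$ be dlt and projective over a local ring of a variety, with connected closed fiber and $K_Y+\Delta$ relatively trivial. Then its minimal lc centers are weakly $\mathbb P^1$-linked \cite[Corollary 1.6]{FW}.
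\item If $(V,\Delta)$ is a projective pair, $A$ is ample, and $K_V+\Delta+A$ is nef of maximal nef dimension, then it is big \cite[Theorem 1.4]{CTX}.
\item Let $(V,\Delta)$ be projective and lc, and let $g\colon V\to Y$ be a contraction of relative dimension one with $K_V+\Delta\sim_\Qq g^*M$. Then there is a purely inseparable $f\colon Y'\to Y$ with $f^*M\sim_\Qq sf^*K_Y+(1-s)(K_{Y'}+\Delta')$, where $0\le s\le1$ and $\Delta'\ge0$ \cite[Theorem 1]{Wit}.
\end{enumerate}
\end{thm}

For threefolds, (3) is \cite[Theorem 1.1]{BWX} when $p>42$. For smaller $p$ it is due to Xu \cite{Xu} when $\nu\ne1$, and it is the main theorem of \cite{OAI} when $\nu=1$.

In \cite{FW}, statement (6) excludes an imperfect base field, because the base point free theorem and termination were then unknown there \cite[Remark 1.3]{FW}. They are supplied by \cite{Wal23}. We need that case of (6) only to glue four-dimensional components with $\kappa=1$, so Corollary \ref{maincor} does not depend on it.

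By (1), a four-dimensional pair has a log resolution near every non-closed point, hence near all but finitely many points. So $\Nlc$ and $\Nklt$ are closed, and only finitely many lc centers are not contained in $\Nlc$.

We also use the following standard facts.
\begin{enumerate}
\item[(F1)] If $L$ is nef, $D\ge0$, $L-D$ is ample and $L|_{\Supp D}$ is semi-ample, then $L$ is semi-ample \cite[Theorem 0.2]{Kee}.
\item[(F2)] Let $f\colon S\to\Sigma$ be a proper surjection of reduced schemes, and let $s$ be a section of $f^*\LL$ whose value at a closed point depends only on its image. Then some $s^{p^e}$ descends to $\Sigma$. Indeed, the image of $s$ in the total space of $\LL$ maps to $\Sigma$ by a finite universal homeomorphism.
\item[(F3)] A nef divisor $L$ has an almost holomorphic nef reduction. If $L$ is torsion on the generic fiber of a fibration over a base of dimension at most three, then on suitable birational models $L$ is $\Qq$-linearly a pullback from a smooth base \cite[\S2.3]{Wit}. If $L$ is abundant, then it is birationally the pullback of a nef and big divisor by a contraction; apply the previous sentence to the Iitaka fibration, as in \cite[Proposition 2.1]{Kaw}.
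\item[(F4)] (Izumi--Rees \cite{Ree}.) On an excellent analytically irreducible local ring $(R,\mathfrak m)$, a divisorial valuation centered at $\mathfrak m$ is at most a constant times $\ord_{\mathfrak m}$.
\end{enumerate}

We decompose a $\Qq$-divisor as $B+\Xi-G$, where $G$ is its negative part, $B$ is its positive part truncated at $1$, and $\Xi$ is the excess over $1$.

\begin{lem}\label{conn}
Let $(V,\Delta)$ be a pair of dimension at most $3$, and let $V\to Z$ be a contraction with $K_V+\Delta\equiv_Z0$. Then $\Nlc(V,\Delta)$ meets every fiber in a connected or empty set.
\end{lem}

\begin{proof}
Write the crepant boundary on a log resolution as $B+\Xi-G$. A $(K+B)$-MMP over $V$ contracts $G$, by the negativity lemma. So we may assume that $\Delta=B+\Xi$ with $(V,B)$ $\Qq$-factorial and dlt. Then $\Nlc=\Supp\Xi$.

Run a $(K_V+B)$-MMP over $Z$. The divisor $\Xi$ is positive on each contracted ray. Apply Theorem \ref{known}(5) to $(1-\epsilon)B+\Xi/2$. It shows that $\Supp\Xi$ meets each fiber of each extremal contraction in a connected set. Hence it suffices to prove the lemma on the last model. On a minimal model $-\Xi$ is nef, so $\Supp \Xi$ contains every fiber that it meets. On a Mori fiber space $\Supp\Xi$ maps onto the base with connected fibers.
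\end{proof}

\subsection{Crepant structures and strata}
Let $F$ be a function field of dimension $n$ over an algebraically closed field, and let $0\ne\omega\in(\Omega_F^n)^{\otimes r}$ with $r$ even. For a divisorial valuation $\ord_E$ put $a(E)=1+\ord_E(\omega)/r$. If $a(E)=0$, then the residue $\Res_E\omega$ is a pluriform on the residue field of $E$. We write $\omega\wedge\dlog t$ for the pluriform of degree $r$ on $F(t)$ obtained from $\omega$ and $(dt/t)^{\otimes r}$.

\begin{definition}
A \emph{crepant structure} is a contraction $\pi\colon V\to W$, a pair $(V,\Delta)$, and an isomorphism $\Oo_V(r(K_V+\Delta))\simeq\pi^*\LL$, where $\LL$ is a line bundle and $r$ is even. A local generator of $\LL$ is then a pluriform $\omega$, and the two meanings of $a(E)$ agree.

A \emph{stratum} $P$ is a function field with a pluriform $\Res_P\omega$, obtained from $(k(V),\omega)$ by repeatedly taking the residue at an lc place. We also write $P$ for a normal model projective over $W$, with the divisor $\Delta_P=-\frac1r\operatorname{div}\Res_P\omega$. We denote by $T_P\subset W$ the image of $P$, and by $P\to\widetilde T_P\to T_P$ the Stein factorization.

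A \emph{toric extension} of $P$ is $k(P)(t_1,\dots,t_j)$ with the pluriform $\Res_P\omega\wedge\dlog t_1\wedge\dots\wedge\dlog t_j$.
\end{definition}

\begin{lem}\label{merge}
Let $\pi\colon V\to W$ be a crepant structure of any dimension.
\begin{enumerate}
\item Let $E$ be an lc place and $\Gamma$ a divisor over $E$. Some model of $V$ has a two-dimensional regular local ring with parameters $t,z$ such that $E=(t=0)$, $\ord_\Gamma=\ord_z$ on $E$, and $\operatorname{div}\omega$ is supported on $tz=0$. The blow-up of its closed point gives a divisor $E*\Gamma$ with $a(E*\Gamma)=a(\Gamma)$ and with the same image in $W$ as $\Gamma$.
\item Every stratum $P\ne V$ has a toric extension that is an lc place of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a model on which $E$ is a divisor and the composite of the two valuations has a center of codimension two. Then (1) follows from resolution of two-dimensional excellent schemes. If $a(\Gamma)=0$, then $E*\Gamma$ is the toric extension $k(\Gamma)(t/z)$. So (2) follows by induction on the number of residues taken.
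\end{proof}

\section{Wronskians and adjunction}

The main results of this section are Theorems \ref{eff} and \ref{inv}. In the first two subsections, $(F,\omega)$ is as above, over any countable algebraically closed field of characteristic $p$. Valuations are real-valued and trivial on that field.

\subsection{Wronskians}
Let $q$ be a power of $p$, and put $N=q^n$ and $c=N(q-1)/2$. A separating transcendence basis $x_1,\dots,x_n$ gives the \emph{monomial basis} $(x^a)_{0\le a_i<q}$ of $F$ over $F^q$. For $f=(f_1,\dots,f_N)$, let $\det f\in F^q$ be the determinant in this basis, and put
\[
\Wr(f)=\det f\cdot(dx_1\wedge\dots\wedge dx_n)^{\otimes c},\qquad \{f\}=\Wr(f)^r/\omega^c\in F .
\]
This does not depend on $x$. Indeed, $F\otimes_{F^q}F=F[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i^q)$ with $\epsilon_i=1\otimes x_i-x_i\otimes1$, and the bases $x^a$ and $\epsilon^a$ differ by a unitriangular matrix. A change of $x$ acts on the associated graded ring through its Jacobian matrix, and this representation of $\mathrm{GL}_n$ has determinant $\det^c$.

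For a valuation $u$ and a basis $f$ of $F$ over $F^q$, put
\[
\alpha_u(f)=\frac1c\Big(\sum_iu(f_i)-\frac1ru(\{f\})\Big),\qquad A_\omega(u)=\sup_{q,f}\alpha_u(f).
\]
Note that $A_{g\omega}(u)=A_\omega(u)+u(g)/r$.

\begin{lem}\label{wr}
\begin{enumerate}
\item The number $\alpha_u(f)$ does not change if all $f_i$ are multiplied by one element, or each by its own $q$-th power. It also does not change if $f$ is replaced by the basis $(f_{i_0}f_{i_1}^q\cdots f_{i_{e-1}}^{q^{e-1}})$ of $F$ over $F^{q^e}$.
\item If $\omega=\varphi\,(\dlog x_1\wedge\dots\wedge\dlog x_n)^{\otimes r}$, then $\alpha_u((x^a))=u(\varphi)/r$.
\item For $v=\ord_E$ we have $A_\omega(v)=a(E)$. If $a(E)\le1$ and all $v(f_i)\ge0$, then $v(\{f\})\ge0$.
\item Let $a(E)=0$, let $t$ be a uniformizer, and let $\ini f$ denote the initial form of $f$, a monomial in $t$ over the residue field. Let $f^1,\dots,f^r$ be $N$-tuples whose initial forms are bases. Then $\ini\big(\prod_l\Wr(f^l)/\omega^c\big)=\prod_l\Wr(\ini f^l)/\bar\omega^c$, where $\bar\omega=\Res_E\omega\wedge\dlog t$.
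\item If $\hat u$ extends $u$ to $F(t)$, then $\alpha_{\hat u}((f_it^a))=\alpha_u(f)$ for the pluriform $\omega\wedge\dlog t$. If $\hat u(\sum a_mt^m)=\min(u(a_m)+\rho m)$, then $\alpha_{\hat u}\le A_\omega(u)$ on all bases, including bases of convergent Laurent series.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The determinant is $F^q$-multilinear, and the norm of $h$ from $F$ to $F^q$ is $h^N$. Let $f,f'$ be bases for $q,q'$. Transitivity of determinants gives $\Wr((f_if_j'^q))=\pm\Wr(f)^{N'}\Wr(f')^{qN}$, and the product of the elements $f_if_j'^q$ obeys the same rule. Part (2) follows from $\prod_ax^a=(x_1\cdots x_n)^c$.

For (3) and (4), take $x_1=t$, and let $x_2,\dots,x_n$ lift a separating basis of the residue field. The $x^a$ form a basis of $\Oo_v$ over $\Oo_v^q$, which gives the second claim of (3). Their initial forms are a basis too, so the value of $\sum g_a^qx^a$ is the least value of a term. Hence $v(\det f)\ge\sum v(f_i)-c$, and the part of $\det f$ of that degree is $\det(\ini f)$. This gives (4) and $A_\omega(v)\le a(E)$. Equality holds by (2).

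(5) The determinant of monomials $a_it^{m_i}$ vanishes unless each class modulo $q$ contains $N$ of the $m_i$. In that case $\{(a_it^{m_i})\}$ is $t^{r\sum m_i}$ times a product of $q$ brackets of the $a_i$. Both claims follow, the second by multilinearity.
\end{proof}

\begin{definition}
A multiplicative subset of $F^*$ containing the nonzero constants is \emph{closed} if it contains $\prod_{l=1}^r\Wr(f^l)/\omega^c$ for all $q$ and all bases $f^1,\dots,f^r$ taken from it.

Let $F=F_0(\xi_1,\dots,\xi_m)$, with $\omega$ homogeneous in the $\xi_i$. A graded subring $\BB\subset F_0[\xi^{\pm1}]$ is \emph{closed} if its set of nonzero homogeneous elements is closed. It is \emph{full} if every homogeneous element of $F_0[\xi^{\pm1}]$ is a quotient of two such elements.
\end{definition}

By Lemma \ref{wr}(3), conditions $\ord_E\ge0$ with $a(E)\le1$ define closed sets. By Lemma \ref{wr}(4) and multilinearity, the initial forms of a closed set at an lc place span a closed graded ring.

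\subsection{Peak valuations}
Let $\BB$ be a full graded ring, $\mathsf M$ its monoid of nonzero homogeneous elements, and $\mathsf G$ the group of fractions of $\mathsf M$. A \emph{graded valuation} is a homomorphism $\mathsf G\to\mathbb R$ that is ultrametric on elements of equal degree. We write $\mathsf G_\Qq=\mathsf G\otimes\Qq$ additively. Let $\mathsf C\subset\mathsf G_\Qq$ be the convex cone of elements having a positive multiple that is integral over $\BB$.

\begin{lem}\label{peak}
Let $g\in\mathsf G$. Suppose that some graded valuation $w$ satisfies $w\ge0$ on $\mathsf M$ and $w(g)<0$. Then there is a graded valuation $u$ with the same two properties and the following one. For every $\eta>0$ and every finite $Z\subset\mathsf G_\Qq$ on which $u>0$, there is $h\in\mathsf C$ with $u(h)<\eta$ and $h+Z\subset\mathsf C$.
\end{lem}

\begin{proof}
Enumerate $\mathsf M=\{g_0,g_1,\dots\}$ with $g=g_0/g_1$, and scale $w$ so that $w(g_1)=1$. Let $\mathcal V\subset[0,\infty]^{\mathsf M}$ be the compact set of ultrametric monoid homomorphisms $v$ with $v(g_1)=1$.

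Suppose that $b\in\mathsf M$ satisfies $v(b)>l$ for all $v\in\mathcal V$. Then $b/g_1^l$ is integral over $\BB$. Otherwise every finitely generated subring containing $b$ and $g_1$ would carry a nonnegative valuation with $v(g_1)=1$ and $v(b)<l$. A limit point of these would contradict the assumption.

For positive $\epsilon=(\epsilon_j)$ put
\[
m(\epsilon)=\min_{v\in\mathcal V}\Big(v(g_0)+\sum_j\epsilon_jv(g_j)\Big).
\]
This function is concave. By compactness, it is the increasing limit of the minima of the partial sums. Using $w$, choose $\delta_j>0$ with $m(2\delta)<1$. By Fubini's theorem, there is $\epsilon\in\prod_j(\delta_j,2\delta_j)$ at which all partial derivatives of $m$ exist. Let $u$ be a minimizer for this $\epsilon$. It is finite on $\mathsf M$, it satisfies $u(g)<0$, and $\partial_jm=u(g_j)$.

Write each $z\in Z$ as a finite combination of the $g_j$. By concavity, $m(\epsilon+sz)=m(\epsilon)+su(z)+o(s)$. Fix a small rational $s>0$ such that $\epsilon+sz$ is positive and $m(\epsilon+sz)>m(\epsilon)$ for all $z\in Z$. Fix a rational $\mu$ with $m(\epsilon)-s\eta<\mu<m(\epsilon)$.

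Truncate the sum $g_0+\sum\epsilon_jg_j$ far out, and round its coefficients slightly up to rational numbers. We obtain $h_0\in\mathsf G_\Qq$ with $u(h_0)<\mu+s\eta$ such that $h_0$ and all $h_0+sz$ have value greater than $\mu$ on $\mathcal V$. Then $h=(h_0-\mu g_1)/s$ works.
\end{proof}

\begin{prop}\label{key}
In Lemma \ref{peak}, assume that $\BB$ is closed. Let $\gamma$ be the infimum of the positive values of $u$.
\begin{enumerate}
\item We have $\alpha_u(f)\le2\gamma$ for every homogeneous basis $f$.
\item We have $\alpha_u((x^a))\le\gamma$ if the $x_i$ are homogeneous and some $u(x_i)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eta>0$. Choose $y\in\mathsf G$ with $u(y)=\gamma$ if $\gamma>0$, and with $0<u(y)<\eta$ otherwise. Lemma \ref{wr}(1) turns $f$ into bases $(f_I)$ over $F^q$, for arbitrarily large $q$, with the same $\alpha_u$. Choose integers $e_I$ with
\[
q\eta\le u(f_Iy^{qe_I})<q\eta+qu(y).
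\]
Divide the exponent vectors of these monomials in the $f_i$ and $y$ by $q$. They lie in a bounded set, independent of $q$, on which $u\ge\eta$. So they lie in the convex hull of a fixed finite set $Z\subset\mathsf G_\Qq$ on which $u>0$. Take $h$ from Lemma \ref{peak}, and represent a multiple $lh$ by $b\in\mathsf G$.

All elements $b^{\lceil q/l\rceil}f_Iy^{qe_I}$ are integral over one finitely generated graded subalgebra of $\BB$, and they lie in its fraction field. Let $b_0\ne0$ be a homogeneous element of its conductor. Then
\[
f_I'=b_0\,b^{\lceil q/l\rceil}f_Iy^{qe_I}\in\BB .
\]
Since $\BB$ is closed, $u(\{f'\})\ge0$. Therefore
\[
\alpha_u(f)=\alpha_u(f')\le\frac1c\sum_Iu(f'_I)\le\frac2{q-1}\big(2q\eta+qu(y)+O(1)\big).
\]
Letting $q\to\infty$ and then $\eta\to0$ gives (1), and also (2) when $\gamma=0$.

Suppose that $\gamma>0$ in (2). The $f_I$ are the monomials $x^a$ with $0\le a_i<q$. Modulo $q$, the integers $u(x^a)/\gamma$ are equidistributed in a subgroup of bounded index. So on average the term $qu(y)$ above improves to $q\gamma/2+O(1)$.
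\end{proof}

\subsection{Adjunction to an lc place}
Let $\pi\colon(V,\Delta)\to W$ be a crepant structure with $\dim V\le4$. Let $E$ be an lc place, $T=T_E$, and $S$ a smooth model of $E$. For an affine open $U\subset W$ on which $\LL$ is trivial, and a $\pi$-ample Cartier divisor $H_V$, consider the \emph{cone ring}
\[
\mathcal A=\bigoplus_{j\ge0}H^0(\pi^{-1}U,jH_V)\,\xi^j,\qquad\text{with the pluriform }\omega\wedge\dlog\xi.
\]
It is defined by the degree valuation, of log discrepancy $0$, and by one valuation of log discrepancy $a(D)\le1$ for each prime divisor $D\subset\pi^{-1}U$. So $\mathcal A$ is closed and full. This is the only way in which $\Delta\ge0$ is used in this subsection.

Call an snc divisor $\Theta=B+\Xi-G$ on $S$ \emph{prepared} if $\Xi$ and $G$ are disjoint. Any snc divisor has a prepared crepant pullback: subdivide its cone complex along the zero set of the log discrepancy.

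\begin{thm}\label{eff}
Let $\Theta=B+\Xi-G$ be prepared. Suppose that, locally on $S$, we have $\Theta=\Delta'_S$ for some $0\le\Delta'\sim_\Qq\Delta$ that has $E$ as an lc place. (For example, $\Theta=\Delta_S$.) Then $\Supp G$ lies in the diminished base locus $\mathbf B_-(G/T)$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a component of $G$ that does not lie in it, and choose $U$ meeting the image of $\Gamma$. Let $\BB\subset k(S)[\xi^{\pm1},t^{\pm1}]$ be the ring of initial forms of $\mathcal A$ at $E$. After enlarging $r$, it is closed for the pluriform of each of the finitely many $\Delta'$ needed. In the coordinates of Lemma \ref{merge}(1), taking the order in $z$ of the leading coefficient of a section defines a graded valuation $w\ge0$ on $\BB$ that extends $\ord_\Gamma$.

Let $H\ge0$ be very ample on $S$ over $U$, not containing $\Gamma$. Choose a homogeneous $b\ne0$ that multiplies a finite set of generators of $\Oo_S(H)$ into $\BB$. Every graded valuation $u\ge0$ on $\BB$ has a center on $S$ and satisfies $u(H)\le u(b)$.

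By the choice of $\Gamma$, for every $j$ there are $l$ and a function $\phi\in H^0(l(jG+H))$, over $U$, with the largest allowed pole along $\Gamma$. For large $j$ we have $w(b^l\phi)<0$. Take $u$ from Lemma \ref{peak} for $g=b^l\phi$. Since $u(b^l\phi)\ge-lj\,u(G)$, we get $u(G)>0$.

So the center of $u$ lies in $\Supp G$ and misses $\Xi$. At a closed point of the center, take coordinates $x_i$ adapted to $\Theta$, with coefficients $d_i\le1$, such that $d_1<0$ and $u(x_1)>0$. Use a $\Delta'$ with $\Delta'_S=\Theta$ near that point. Proposition \ref{key}(2), applied to the $x_i$ together with $\xi$ and $t$, gives
\[
u(x_1)<\sum_i(1-d_i)u(x_i)\le\gamma\le u(x_1),
\]
a contradiction.
\end{proof}

\begin{cor}\label{model}
In Theorem \ref{eff}, assume that $W$ is projective, that $\Xi$ does not dominate $T$, and that $\Delta_S\sim_\Qq\Theta+A$ with $A$ semi-ample. Then there is a birational contraction $S\dashrightarrow S'$ over $T$ that contracts $G$, with $S'$ $\Qq$-factorial.

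If $\Theta=\Delta_S$, we obtain a crepant model $(S',B'+\Xi')$ of $E$ with $(S',B')$ dlt. We call it an \emph{effective model} of $E$. It exists whenever $T\not\subset\pi(\Nlc(V,\Delta))$.
\end{cor}

\begin{proof}
Choose $A$ in its class so that $(S,B+A)$ is lc, and run its MMP over $T$. We have $K_S+B+A\equiv_TG-\Xi$, which is pseudo-effective over $T$. Since $\mathbf B_-(G/T)\subset\mathbf B_-(G-\Xi/T)\cup\Supp\Xi$, the MMP contracts $G$. The last claim follows from Lemma \ref{merge}(1).
\end{proof}

\begin{thm}\label{inv}
Let $P$ be a stratum of a crepant structure $\pi\colon(V,\Delta)\to W$ with $\dim V\le4$. Let $\tilde x\in\widetilde T_P$ be a closed point over $x\in W$.
\begin{enumerate}
\item We have $x\in\pi(\Nlc(V,\Delta))$ if and only if $\tilde x$ lies in the image of $\Nlc(P,\Delta_P)$.
\item Let $x\notin\pi(\Nlc(V,\Delta))$. Suppose that $x\in T_{E'}$ for an lc place $E'$ with $T_P\not\subset T_{E'}$, or that $T_P$ is not unibranch at $x$. Then $\tilde x$ lies in the image of an lc center of $P$ that does not dominate $T_P$.
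\end{enumerate}
\end{thm}

\begin{proof}
The case $P=V$ is trivial, and toric extension does not affect the claims. So let $P=E$ be an lc place, with a model $S$ on which $\Delta_S$ is snc. The ``if'' part of (1) is Lemma \ref{merge}(1).

Replace $W$ by an \'etale neighborhood of $x$, and $E$ by the relevant component of its base change. We may then assume that $\tilde x$ is the only point over $x$. If $T_P$ was not unibranch, another branch is now the image of another lc place. So in all cases we have a divisor $E'$ whose image $T'$ contains $x$, such that $a(E')<0$ in (1), and $a(E')=0$ and $T_E\not\subset T'$ in (2). In (1), put $b=2$ and choose an integer $l$ with $l\,a(E')\le-1$. In (2), put $b=l=1$.

Localize $\mathcal A$ at $x$, and let $v'$ be the order of vanishing of its sections along $E'$. Consider the subring of $\mathcal A[\tau^{\pm1}]$ spanned by the $f\tau^i$ with $lv'(f)+i\ge0$. It is closed for $\tau^{rb}\,\omega\wedge\dlog\xi\wedge\dlog\tau$, because the new valuation has log discrepancy $l\,a(E')+b\le1$. Let $\BB$ be its ring of initial forms at $E$.

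We need a graded valuation $w\ge0$ on $\BB$ with $w(\tau)=1$. Suppose that $T_E\ne\{x\}$, and choose a divisor $\Gamma$ over $S$ that maps to $x$. By Lemma \ref{merge}(1), $v'$ is bounded by the order along a divisor mapping to $x$. Apply (F4) to $\mathcal A$ at the vertex over $x$. In the coordinates of Lemma \ref{merge}(1), it gives
\[
lv'(f)\le C\big(\ord_{E*\Gamma}f+\deg f\big)\le C\big(\ord_Ef+\ord_z(\ini f)+\deg f\big).
\]
The right side is a graded valuation of $\ini f$, and it defines $w$. If $T_E=\{x\}$, use $E$ in place of $E*\Gamma$.

Take $u$ from Lemma \ref{peak} for $g=\tau^{-1}$. It is nonnegative on $\Oo_{T_E,x}$, so the image of its center $C_u\subset S$ contains $\tilde x$. At a general closed point of $C_u$, take coordinates $x_i$ adapted to both $\Delta_S$ and $C_u$. Let $d_i$ be the coefficient of $(x_i=0)$ in $\Delta_S$. Proposition \ref{key}(2) gives
\[
\sum_i(1-d_i)u(x_i)+b\,u(\tau)\le\gamma\le u(\tau).
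\]
In (1) the sum is negative, so $C_u$ lies in a component with $d_i>1$.

In (2), every $x_i$ vanishing on $C_u$ has $d_i\le1$ by (1), and hence $d_i=1$. Moreover, $f\tau^{-1}\in\BB$ when $f$ is the restriction of a function vanishing on $T'$. So $C_u$ maps into $T'$. Thus $C_u$ is an lc center that does not dominate $T_E$.
\end{proof}

\section{Sources}

Let $\pi\colon(V,\Delta)\to W$ be a crepant structure with $\dim V\le4$, and let $x\notin\pi(\Nlc(V,\Delta))$ be a closed point. A \emph{source at $x$} is a stratum $P$ together with a point $\tilde x\in\widetilde T_P$ over $x$ that is not in the image of $\Nklt(P,\Delta_P)$. The main results of this section are Propositions \ref{source} and \ref{weights}.

\subsection{Uniqueness of sources}
The following is a version of \cite[Theorem 4.45]{Kol13}.

\begin{prop}\label{source}
Let $(P,\tilde x)$ and $(P',\tilde x')$ be sources at $x$. Then $T_P=T_{P'}$. If $\dim V\le3$ or $T_P\ne\{x\}$, then there is a birational map $P\dashrightarrow P'$ over $W$ that preserves residues and sends $\tilde x$ to $\tilde x'$.
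\end{prop}

\begin{proof}
By Theorem \ref{inv}(2), we have $T_P=T_{P'}=:T$, and $T$ is unibranch at $x$. Let $\eta$ be the generic point of $T$. Over $\Oo_{W,\eta}$ the pair is lc of dimension at most three, so it has a dlt model $Y$.

An lc place of a dlt pair is monomial at the generic point of its center, so it is a toric extension of that center. By induction, every stratum over $\Oo_{W,\eta}$ is a toric extension of $Y$ or of an lc center of $Y$. The generic fibers of $P$ and $P'$ over $T$ have no lc places. Hence $P$ and $P'$ are minimal lc centers of $Y$, or both equal $Y$.

The generic fiber of a $\mathbb P^1$-link is $\mathbb P^1$ with two marked points, and the two residues agree because $r$ is even. So Theorem \ref{known}(6) gives a residue-preserving birational map $P\dashrightarrow P'$ over $T$.

Let $K_P$ be the separable closure of $k(T)$ in $k(P)$. Repeat the argument after an \'etale base change of $\Oo_{W,\eta}$ with residue field $K_P$. One component of $P\otimes K_P$ is $P$ itself, and it is geometrically irreducible. Hence all components of $P\otimes K_P$ and $P'\otimes K_P$ are geometrically irreducible and birational to it. By symmetry, $K_P\simeq K_{P'}$ is Galois over $k(T)$, and every $k(T)$-isomorphism between these fields comes from a residue-preserving birational map. Since $T$ is unibranch at $x$, the Galois group is transitive on the points of $\widetilde T_P$ over $x$.
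\end{proof}

\subsection{Sources over a closed point}
Let $k_0\subset k$ be algebraically closed, with $k/k_0$ of transcendence degree one. Let $K\subset k$ be the function field of a curve over $k_0$. We take $K$ \emph{large}, meaning that the finitely many objects under discussion are defined over it. Let $\vv$ be a normalized discrete valuation of $K/k_0$, with ring $K^\circ$ and uniformizer $\varpi$.

For a pluriform $s$ on a variety $P$, let $A_s$ be the function attached to $s\wedge\dlog\varpi$ on the field $K(P)/k_0$. Put
\[
\wt(s)=\inf\{A_s(u): u\text{ is a valuation of }K(P)\text{ extending }\vv\}.
\]
This is a birational invariant, and $\wt(\lambda s)=\wt(s)+\vv(\lambda)/r$ for $\lambda\in K^*$. By Lemma \ref{wr}, it is less than $+\infty$ and is unchanged by toric extension.

\begin{lem}\label{lower}
Let $P$ be a projective stratum of dimension at most $3$. Let $s_0,\dots,s_m$ be pluriforms that generate $\LL$ on $P$, and suppose that $\Nlc(P,\Delta_P)\subset(s_0=0)$. Then $A_{s_0}$ is bounded below on any set of valuations $u$ extending $\vv$ on which the $u(s_i/s_0)$ are bounded below.
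\end{lem}

\begin{proof}
On a log resolution, cover $(s_0\ne0)$ by finitely many charts on which $s_0=g_\beta(\dlog x_1\wedge\cdots)^{\otimes r}$ with $g_\beta$ regular. Then $A_{s_0}(u)\ge\max_\beta u(g_\beta)/r$ by Lemma \ref{wr}(2). By the valuative criterion of properness, the $1/g_\beta$ generate the unit ideal of $K[s_i/s_0,1/g_\beta]$. A relation expressing this bounds $\max_\beta u(g_\beta)$ from below.
\end{proof}

\begin{prop}\label{weights}
Let $P$ and $P'$ be strata with image $\{x\}$, and let $\omega$ generate $\LL$ at $x$. For all large $K$ and all $\vv$,
\[
\wt(\Res_P\omega)\le\wt(\Res_{P'}\omega)+4 .
\]
\end{prop}

\begin{proof}
Work over $K$ with the cone ring $\mathcal A$, of dimension $n$, and forget its grading. Both $P$ and $P'$ are strata of $\Spec\mathcal A$ with image the vertex $o$ over $x$. By Lemma \ref{merge}(2), we may replace them by lc places $E$ and $E'$ with center $o$. Let $\mathcal A^\circ$ be the normalization of the $K^\circ$-algebra generated by finitely many generators of $\mathcal A$ that vanish at $o$. Take valuations $u_0$ of $K(E)$ and $u'$ of $K(E')$ that extend $\vv$ and have finite $A$.

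Embed $\mathcal A$ in $K(E')[[t]]$ over $K$, by lifting a separating basis. The series that occur are algebraic, so they converge by Eisenstein's theorem. For $\rho\gg0$ and $f=\sum a_mt^m$ of order $j$, put
\[
v'(f)=\min_m\big(u'(a_m)+\rho m\big),\qquad y'(f)=u'(a_j)+\rho j .
\]
Then $v'$ is a valuation, $y'$ is a graded valuation of $\ini f$, and $0\le v'\le y'$ on $\mathcal A^\circ$. The ratio of the pluriform of $\mathcal A$ to $\Res_{E'}\omega\wedge\dlog t$ is an algebraic series with constant term $1$. So $A(v')\le A(u')$ for $\rho\gg0$, by Lemma \ref{wr}(5). Define $y$ from $(E,u_0)$ in the same way as $y'$.

Let $\mathfrak a_J=\{f\in\mathcal A^\circ:\ord_Ef\ge J\}$ and $\Lambda_j=\mathfrak a_j/\mathfrak a_{j+1}$. The $K^\circ$-module $\mathcal A^\circ/\mathfrak a_J$ is free. By (F4), its rank $d(J)$ lies between two positive multiples of $J^n$. Put
\[
\ell(J,b)=\sum_{j<J}\operatorname{length}\big(\Lambda_j/\{y\ge b\}\big).
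\]
Primes denote the same objects for $E'$.

\smallskip
\noindent\emph{Step 1. For every $\delta>0$ there is $C$ such that $\ell(J,b)\ge(1-\delta)(b-CJ)\,d(J)$ for all large $J$ and all $b$. The same holds for $\ell'$.}

By Lemma \ref{merge}(1), $\bigoplus_j\Lambda_j\otimes K$ is a graded linear series on a projective model of $E$, and it is birational. By Fujita approximation \cite[Theorem 3.5]{LM}, there is a full finitely generated graded $K^\circ$-algebra $R\subset\bigoplus\Lambda_j$ with $\sum_{j<J}\operatorname{rk}R_j\ge(1-\delta)d(J)$ for large $J$. It suffices to show that $y(g)=O(j)$ for $g\in R_j\setminus\varpi R_j$. For a divisorial valuation extending $\vv$, such a bound follows from (F4) at the ideal $(\varpi,R_+)$, where $g$ has order at most $j$.

For the valuation $u_0$, choose a separating basis $z$ of $K(E)/K$ with $u_0(z_i)\ge0$. For $h\in K^\circ[z]$, let $\mu(h)$ be its degree plus its Gauss valuation. Write $h=\sum_ax^ah_a^p$ with $x=(\varpi,z)$. Replacing $x^a$ by $h$ in the monomial basis and using $A(u_0)<\infty$ gives $u_0(h)\le p\,u_0(h_a)+O(1)$. Some $h_a\ne0$ has $\mu(h_a)\le\mu(h)/p$. By induction, $u_0(h)=O(\mu(h))$.

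Let $\bar g\in K(E)$ be the coefficient of $g$. There is a fixed $h_0\in K^\circ[z]$ such that $h_0^j\bar g$ is integral over $K^\circ[z]$. Its norm has degree $O(j)$, and it has Gauss valuation $O(j)$ by the divisorial case. An integral element divides its norm, so $u_0(\bar g)=O(j)$. This proves Step 1.

\smallskip
\noindent\emph{Step 2. For every $\epsilon>0$ there is $M$ such that}
\begin{equation}\label{two}
(1-\epsilon)v'(f)\le y(f)+M\ord_Ef\qquad\text{for all }0\ne f\in\mathcal A^\circ .
\end{equation}

For an integer $b$, let $\mathfrak c_b=\{v'\ge b\}\subset\mathcal A^\circ$. Since $v'\le y'$, the length of $\mathcal A^\circ/(\mathfrak c_b+\mathfrak a'_J)$ is at least $\ell'(J,b)$. So $(\mathfrak c_b+\mathfrak a'_J)/((\varpi^b)+\mathfrak a'_J)$ has length at most $(\delta b+CJ)d'(J)$. By (F4), $\mathfrak a'_{C_0J}\subset\mathfrak a_{2J}$ for some $C_0$. Hence
\[
\operatorname{length}\frac{\mathfrak c_b+\mathfrak a_{2J}}{(\varpi^b)+\mathfrak a_{2J}}\le(C_1\delta b+C_\delta J)\,d(J),
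\]
where $C_1$ does not depend on $\delta$.

If $\ord_Ef=0$, then $y(f)=\vv(f(o))=y'(f)\ge v'(f)$. Otherwise take $J=i\ord_Ef$ and $b=\lfloor iv'(f)\rfloor$ with $i$ large. The multiples of $f^i$ lie in $\mathfrak c_b$. Their initial forms show that the length above is at least
\[
\ell(J,b-iy(f))\ge\tfrac12\big(b-iy(f)-C_2J\big)d(J).
\]
Taking $\delta=\epsilon/(2C_1)$ and letting $i\to\infty$ gives \eqref{two}.

\smallskip
\noindent\emph{Step 3.} Let $\beta$ be the minimum of the valuations of the components of $(\varpi=0)\subset\Spec\mathcal A^\circ$, each normalized to extend $\vv$. Let $b$ be the integer with $A(u')<b\le A(u')+1$. Put $\theta=(1-\epsilon)v'+\epsilon\beta$. For small $\epsilon$, the definition of $A$ shows that
\[
\{f\in\mathcal A\setminus0:\theta(f)\ge0\}
\]
is closed for the pluriform of $\mathcal A$ wedged with $\dlog\varpi$ and multiplied by $\varpi^{-rb}$. Let $\BB$ be the span of its initial forms at $E$. This ring is closed and full.

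Every $f$ has a power that can be scaled by a power of $\varpi$ to have $\beta=0$. So \eqref{two} gives $\theta(f)\le y(f)+M\ord_Ef$ for all $f$. Thus $w=y+M\deg$ is nonnegative on $\BB$, and $w(\varpi)=1$.

Take $u$ from Lemma \ref{peak} for $g=\varpi^{-1}$, scaled so that $u(\varpi)=1$. It extends $\vv$. Proposition \ref{key}(1) and Lemma \ref{wr}(5) give $A(u|_{K(E)})-b\le2\gamma\le2$. Hence $\wt(\Res_P\omega)\le A(u')+3$ for every $u'$, which proves the proposition.
\end{proof}

\section{Gluing along lc centers}

A birational map between strata is \emph{$B$-birational} if it is crepant. For a stratum $P$ on which $\LL$ is semi-ample, put $R(P)=\bigoplus_mH^0(P,\LL^m)$, $C(P)=\Spec R(P)$ and $Z_P=\operatorname{Proj}R(P)$. Residues identify $R(P)$ with a ring of pluriforms, so $B$-birational maps induce isomorphisms of these cones.

\begin{prop}\label{glue}
Let $\pi\colon(V,\Delta)\to W$ be a finite disjoint union of projective crepant structures of dimension at most $4$. Put $\Sigma^-=\pi(\Nlc)$ and $\Sigma=\pi(\Nklt)$. Suppose that $\LL$ is semi-ample on $\Sigma^-$ and on every lc place whose image is not contained in $\Sigma^-$. Then $\LL|_\Sigma$ is semi-ample.

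Suppose moreover that $(V,\Delta)$ is lc and that finitely many $B$-birational maps between lc places are given. Then a power of $\LL|_\Sigma$ is generated by sections whose pullbacks are compatible with these maps.
\end{prop}

\begin{proof}
Choose finitely many lc places, including the given ones, whose images are not contained in $\Sigma^-$ and cover $\Sigma\setminus\Sigma^-$. Let $(S_i,B_i+\Xi_i)$ be effective models of them. Let $\mathcal S$ consist of the $S_i$ and the normalizations of their lc centers not contained in $\Xi_i$. After enlarging $r$, each $Q\to Z_Q$ with $Q\in\mathcal S$ is a crepant structure of dimension at most three, and $R(Q)$ is generated in degree one.

We use three kinds of isomorphisms $C(Q)\simeq C(Q')$, for $Q,Q'\in\mathcal S$:
\begin{enumerate}
\item[(a)] those induced by residue-preserving birational maps over $W$;
\item[(b)] those induced by the given maps;
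\item[(c)] the identification $\Res_Q\omega\mapsto\Res_{Q'}\omega$, when $Q$ and $Q'$ are klt and map to the same closed point of $W$.
\end{enumerate}
There are finitely many, because an isomorphism of type (a) is determined by its effect on $\widetilde T_Q$. Fix a birational map inducing each isomorphism of type (a).

Let $C^-$ be the spectrum of the section ring of $\LL|_{\Sigma^-}$. Through the finite maps $C(Q)\to C(S_i)$, the isomorphisms above define finite correspondences on
\[
\mathbf C=C^-\sqcup\coprod_iC(S_i).
\]
The cone over $\Supp\Xi_i$ defines one more, between $C(S_i)$ and $C^-$. We claim that the equivalence relation generated by these correspondences has classes of bounded size. We may ignore the vertices.

\smallskip
\noindent\emph{Step 1: non-lc points.} Call a closed point of $C(S_i)$ \emph{non-lc} if it lies over the image of $\Xi_i$. By Lemma \ref{conn}, it corresponds to exactly one point of $C^-$. The resulting map $\varrho$ has fibers of bounded size.

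Let $Q\in\mathcal S$ lie on $S_i$. By Theorem \ref{inv}(1) for $S_i\to Z_{S_i}$, a point of $C(Q)$ maps to a non-lc point exactly when it lies over the image of a divisor over $Q$ with negative log discrepancy. In that case $\varrho$ can be computed from a point of that divisor and its image in $W$. So type (a) preserves non-lc points and $\varrho$, and types (b) and (c) do not involve such points. Hence the class of a non-lc point is bounded.

\smallskip
\noindent\emph{Step 2: the other points.} Let $c\in C(S_i)$ be any other point, over $z\in Z_{S_i}$. By passing to smaller and smaller lc centers, lift $c$ to a point of some $C(P)$, with $P\in\mathcal S$, that defines a source at $z$. By Proposition \ref{source}, any two such lifts correspond under a $B$-birational map over $Z_{S_i}$.

Suppose that $c$ and $c'$ are related by $Q\dashrightarrow Q'$ of type (a) or (b). Regard the strata of $Q'$ as strata of $Q$, and apply Proposition \ref{source} to $Q\to Z_Q$. It shows that a lift of $c$ and a lift of $c'$ correspond under a $B$-birational map over $Z_Q$. For type (c), $Q$ and $Q'$ are sources themselves.

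As before, only finitely many isomorphisms of cones arise in this way. Let $\mathcal G$ be the groupoid that they generate. The class of $c$ lies in the image of one $\mathcal G$-orbit. So it suffices to show that $\mathcal G$ is finite.

\smallskip
\noindent\emph{Step 3: finiteness of $\mathcal G$.} The automorphisms of $C(P)$ in $\mathcal G$ form a finitely generated subgroup of $\mathrm{GL}(R(P)_1)$. By Schur's theorem, it is enough to show that each element $\sigma$ has finite order. Since $p>0$, this means that its eigenvalues are algebraic over $\mathbb F_p$. Suppose that an eigenvalue $\lambda$ is transcendental, and choose $k_0\not\ni\lambda$ as in Section 4.

Assume first that $Z_P$ is a point. Then all strata involved are klt, and their weights are finite by Lemma \ref{lower}. Birational maps preserve weights, and type (c) changes them by at most $4$, by Proposition \ref{weights}. So $|\vv(\lambda)|$ is bounded independently of $K$ and $\vv$. This fails once $K$ contains a root of $\lambda$ of high order.

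Assume now that $\dim Z_P>0$. Then $\sigma$ is induced by a $B$-birational map. It preserves equivalence classes, so by Step 1 its orbits over $\Nlc(P,\Delta_P)$ are bounded. Replace $\sigma$ by a power that is diagonalizable and fixes these points.

Let $s_0,\dots,s_m$ be an eigenbasis, with eigenvalues $\lambda_i$. Choose $\vv$ and the numbering so that $\vv(\lambda_0)=\min_i\vv(\lambda_i)<0$. Since $\lambda_0\ne1$, the section $s_0$ vanishes on $\Nlc(P,\Delta_P)$. Let $u$ be a divisorial valuation of $K(P)$, scaled to extend $\vv$, and let $u_j=u\circ(\sigma^*)^j$. The numbers $u_j(s_i/s_0)$ are bounded below for $j\ge0$, whereas
\[
A_{s_0}(u_j)=A_{s_0}(u)+j\,\vv(\lambda_0)/r\longrightarrow-\infty .
\]
This contradicts Lemma \ref{lower}, and the claim is proved.

\smallskip
\noindent\emph{Step 4: descent.} By the claim, the equivalence relation is a finite union of compositions of finite correspondences. By \cite[Theorem 6]{Kol12}, it has a geometric quotient. This quotient is affine, since $\mathbf C$ is finite over it. The relation is $\mathbb G_m$-invariant, so the homogeneous invariant functions of positive degree have no common zero outside the vertices.

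Let $s$ be such a function, viewed as a section on $\Sigma^-\sqcup\coprod S_i$. By (F2), it remains to show that its value at a closed point $y\in S_i$ depends only on the image $x\in W$.

If $x\in\Sigma^-$, then the connected component of the fiber through $y$ meets $\Xi_i$, by Theorem \ref{inv}(1). So the value is that of $s|_{\Sigma^-}$ at $x$. Otherwise, passing to smaller lc centers gives a source at $x$ that belongs to $\mathcal S$ and has the same value. By Proposition \ref{source}, any two such sources are related by an isomorphism of type (a) or (c).
\end{proof}

\section{Semi-ampleness for semi log canonical fourfolds}

Let $(V,\Delta)$ be a projective pair of dimension at most four, such that $L=K_V+\Delta$ is nef, abundant and not torsion. By (F3), there are a birational morphism $V'\to V$ and a contraction $h\colon V'\to Z$ with $L\sim_\Qq h^*L_Z$, where $L_Z$ is nef and big. Write
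\[
L_Z\sim_\Qq D_Z=D_0+\delta(H_1+\dots+H_5),
\]
where $D_0\ge0$, $\delta>0$, and the $H_j$ are members of a very ample system with empty intersection. Let $D\sim_\Qq L$ be the effective divisor on $V$ whose pullback is $h^*D_Z$. Put $\Delta_t=\Delta+tD$ and $N_t=\Nlc(V,\Delta_t)$.

\begin{lem}\label{ab}
Let $t>0$ be rational, and suppose that $L|_{N_t}$ is semi-ample. Then $L$ is abundant on every lc center of $(V,\Delta_t)$ not contained in $N_t$.
\end{lem}

\begin{proof}
Let $E$ be an lc place over the center, let $(S_0,\Delta_{S_0})$ be an effective model of $E$, and let $g\colon S_0\dashrightarrow Y$ be the nef reduction of $L$. Note that $L$ is semi-ample on $\Nlc(S_0,\Delta_{S_0})$, which maps into $N_t$.

\smallskip
\noindent\textbf{Case 1: $\Nlc(S_0,\Delta_{S_0})$ dominates $Y$.}
We first show that $L$ is torsion on the generic fiber. Let $F$ be the normalization of the reduced geometric generic fiber, which is universally homeomorphic to that fiber. Let $F^-\subset F$ be the reduced preimage of the non-lc locus.

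If $L|_F$ is not torsion, then the restriction map from the abelian variety $\operatorname{Pic}^0(F)_{\rm red}$ to $\operatorname{Pic}(F^-)$ has infinite kernel. The kernel then contains a point of prime order different from $p$. This point gives a connected \'etale cover of $F$ that splits over $F^-$. The cover and its splitting spread out over an \'etale open of $Y$, and this contradicts Lemma \ref{conn}.

So $L$ descends to a divisor $L_Y$ on a model of $Y$, by (F3). This divisor is semi-ample, since a model of a component of the non-lc locus maps onto $Y$. Hence $L$ is abundant on $E$.

\smallskip
\noindent\textbf{Case 2: the generic fiber of $g$ is lc.}
Now $L$ is torsion on that fiber by Theorem \ref{known}(3). So $L$ descends to a divisor $L_Y$ of maximal nef dimension on a smooth model $Y$. We must show that $L_Y$ is big. This is clear if $\dim Y\le1$.

Take a smooth model $S$ of $E$ that maps to $V'$, and choose $j$ with $h(S)\not\subset H_j$. Put $A=t\delta\,h^*H_j|_S$ and $\Theta=\Delta_S-A$. We may assume that $\Theta$ is prepared. Replacing $H_j$ in $D_Z$ by other members of its linear system shows that Theorem \ref{eff} applies to $\Theta$. So Corollary \ref{model} gives a $\Qq$-factorial model $S'$ on which $\Theta$ is effective and $K_{S'}+\Theta+A\sim_\Qq(1+t)L$.

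The fibers of $h$ are $L$-trivial, so $g$ factors rationally through the Stein factorization of $h|_S$. If $\dim Y=\dim S$, then $A$ is big, and Theorem \ref{known}(7) on $S'$ shows that $L$ is big.

There remains the case $\dim S=3$ and $\dim Y=2$. Suppose that $L_Y^2=0$. Pass to a higher model $S$ that maps to both $S'$ and $Y$. The negative part of $\Theta$ is exceptional over $S'$. It is vertical over $Y$, because $g$ is almost holomorphic on $S'$.

Let $H$ be ample on $Y$. By the factorization of $g$, we have $A\sim_\Qq\eta g^*H+A''$ for some $\eta>0$ and $A''\ge0$. No $g$-horizontal divisor is contracted by $h$, so $A''$ can be chosen to avoid any finitely many of them. By averaging such choices, we may assume that the horizontal part $B$ of $\Theta+A''$ has coefficients in $[0,1]$. After further blow-ups, $(S,B)$ is log smooth.

Let $H'$ be the pullback of an ample divisor on $S'$. Divisors exceptional over $S'$ have zero intersection with $L\cdot H'$. Hence
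\[
(K_S+B)\cdot L\cdot H'\le-\eta\,g^*H\cdot L\cdot H'<0 .
\]
By Theorem \ref{known}(2)--(4), $(S,B)$ has a good minimal model over $Y$. Its log canonical divisor is the pullback of a divisor $M$ on a birational model of $Y$, and the inequality gives $M\cdot L_Y<0$.

By Theorem \ref{known}(8), some smooth projective surface $Y'$, generically finite over $Y$, has $K_{Y'}\cdot L_Y<0$. By Riemann--Roch, a multiple of $L_Y$ moves on $Y'$. Since $L_Y^2=0$, its moving part covers $Y'$ by $L_Y$-trivial curves. This contradicts the maximality of the nef dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
We use induction on $\dim V$. We may assume that $L$ is not torsion, and we use the notation above.

Let $t\ge0$ be rational, and suppose that $L|_{N_t}$ is semi-ample. We claim that $L$ is semi-ample on $\Nklt(V,\Delta_t)$. By hypothesis if $t=0$, and by Lemma \ref{ab} if $t>0$, the divisor $L$ is abundant on every lc center of $(V,\Delta_t)$.

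Let $S$ be an effective model of an lc place whose center is not contained in $N_t$. By Lemma \ref{merge}(1), its non-lc locus maps into $N_t$, and its lc centers map onto lc centers of $(V,\Delta_t)$. So $L$ is semi-ample on $S$ by induction. The claim follows from Proposition \ref{glue} with $W=V$.

Log resolutions exist locally outside finitely many points. Hence there are rational numbers $0=t_0<\dots<t_m$ such that $N_{t_m}\supset\Supp D$, and each $N_{t_{i+1}}$ lies in the union of $\Nklt(V,\Delta_{t_i})$ and a finite set. Isolated points do not affect semi-ampleness. So the claim shows that $L|_{\Supp D}$ is semi-ample.

Since $h$ has connected fibers, (F2) shows that $L_Z$ is semi-ample on $\Supp D_Z$. By (F1), $L_Z$ is semi-ample, and so is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(V,\Delta)$ be the normalization of $(X,B)$, and let $\iota$ be the gluing involution of the normalized conductor. Every lc place of $(V,\Delta)$ has an effective model, which is an lc pair of dimension at most three. By Theorem \ref{known}(3), $K_V+\Delta$ is therefore abundant on every lc center. By Theorem \ref{normal}, it is semi-ample. Let $\pi\colon V\to W$ be the associated contraction, so that $\LL$ is ample.

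The involution $\iota$ gives finitely many $B$-birational maps between lc places. By Proposition \ref{glue}, a power of $\LL|_\Sigma$ is generated by sections with $\iota$-invariant pullback. High powers of these sections extend to $W$. Together with the sections vanishing on $\Sigma$, the extensions generate a power of $\LL$.

The pullbacks of all these sections to $V$ have $\iota$-invariant residues along the conductor. They descend to $X$ by \cite[Proposition 5.8]{Kol13}, and they generate a multiple of $K_X+B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By Theorem \ref{main}, it suffices to show that $L=K_V+\Delta$ is abundant on each normalized component $V$. In dimension at most three this is Theorem \ref{known}(3), and it is clear if $L$ is big. For $\kappa\in\{2,3\}$ we follow Kawamata's argument \cite[Theorem 7.3]{Kaw}.

Let $V'\to Z$ be the Iitaka fibration. Its generic fiber $F$ has dimension at most two, so we may choose $V'$ to be a log resolution along $F$. Write $K_{V'}+B'=L+G$, where $B'$ is a boundary and $G\ge0$ is exceptional over $V$. Then $L+G$ and $L$ have the same sections, so $\kappa(K_F+B'|_F)=0$.

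By the MMP and abundance for $F$, the divisor $K_F+B'|_F$ has numerical dimension zero. Since $L|_F$ is nef and $G\ge0$, it follows that $L|_F\equiv0$. A multiple of $L|_F$ has a nonzero section, so $L|_F$ is torsion. By (F3), $\nu(L)\le\dim Z=\kappa(L)$.
\end{proof}

\end{document}
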